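\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),itemsep=3pt,topsep=3pt}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Adj}{\mathcal{L}}
\newcommand{\tfp}{G\times\widehat{G}}
\newcommand{\heis}{\mathcal{E}_{\Delta}(G)}
\newcommand{\bes}{B_{\Delta}(G)}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\hs}[2]{\langle #1,#2\rangle}
\newcommand{\lhs}[2]{{}_{\bullet}\langle #1,#2\rangle}
\newcommand{\rhs}[2]{\langle #1,#2\rangle_{\bullet}}

\title{Heisenberg modules as function spaces without localization}
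\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a closed, cocompact subgroup $\Delta$ of the time-frequency plane of a second countable, locally compact abelian group $G$, Austad and Enstad realized the Heisenberg module $\heis$ as a space of Bessel windows in $L^2(G)$, and proved that its finite generating sets are the windows of multi-window Gabor frames. We give a short proof of their theorem. It rests on two averages over the compact group $(\tfp)/\Delta$ and one extension by continuity, and it uses no traces, localization or module frames.
\end{abstract}

\maketitle

\section{Introduction}

Gabor analysis asks when a function can be stably recovered from its inner products with time-frequency shifts of a few fixed windows. On a locally compact abelian group $G$, the shift by $(x,\omega)\in\tfp$ is the unitary operator on $L^2(G)$ given by $\pi(x,\omega)\xi(t)=\omega(t)\xi(t-x)$. Windows $\eta_1,\dots,\eta_k\in L^2(G)$ generate a \emph{multi-window Gabor frame} over a closed subgroup $\Delta$ of $\tfp$ if there are constants $m,M>0$ with
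\begin{equation}\label{eq:frame}
 m\|\xi\|_2^2\le\sum_{j=1}^k\int_\Delta|\hs{\xi}{\pi(z)\eta_j}|^2\dif z\le M\|\xi\|_2^2
 \qquad\text{for all }\xi\in L^2(G).
\end{equation}
This property is studied through the frame-like operators
\[
 S_{\eta,\gamma}\xi=\int_\Delta\hs{\xi}{\pi(z)\eta}\,\pi(z)\gamma\dif z
\]
and the frame operators $S_\eta=S_{\eta,\eta}$.

Time-frequency shifts also underlie the \emph{Heisenberg module} $\heis$ of Rieffel \cite{Ri88}. This is an imprimitivity bimodule between the twisted group $C^*$-algebras $C^*(\Delta,c)$ and $C^*(\Delta^\circ,\overline c)$, where $\Delta^\circ$ is the adjoint subgroup of $\Delta$. Both algebras act on $L^2(G)$, through maps that we call $\pi_\Delta$ and $\rho$. Luef \cite{Lu09} and Jakobsen and Luef \cite{JaLu20} constructed $\heis$ as a completion of the Feichtinger algebra $S_0(G)$. For windows in $S_0(G)$, they matched the rank-one module operators $\Theta_{\eta,\gamma}\xi=\lhs{\xi}{\eta}\cdot\gamma$ with the operators $S_{\eta,\gamma}$, and generating sets with Gabor frames. Austad and Enstad then showed that the whole completion consists of functions, and that both correspondences remain valid on it.

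\begin{thmx}[{\cite{AuEn20}; see Lemma~\ref{lem:bessel} and Theorems~\ref{thm:embedding} and~\ref{thm:generators}}]\label{thm:main}
Suppose that $G$ is a second countable, locally compact abelian group and that $\Delta\subseteq\tfp$ is a closed, cocompact subgroup. Write $\bes$ for the space of all $\eta\in L^2(G)$ such that $\int_\Delta|\hs{\xi}{\pi(z)\eta}|^2\dif z$ is finite for each $\xi\in L^2(G)$. Then
\[
 \|\eta\|_{\bes}=\|S_\eta\|^{1/2}=\sup_{\|\xi\|_2=1}\Big(\int_\Delta|\hs{\xi}{\pi(z)\eta}|^2\dif z\Big)^{1/2}
\]
is a complete norm on $\bes$, and the inclusion $\bes\subseteq L^2(G)$ is continuous. Moreover:
\begin{enumerate}
 \item The identity map of $S_0(G)$ extends to an isometry of $\heis$ onto the closure of $S_0(G)$ in $\bes$. The module actions become $a\cdot\xi=\pi_\Delta(a)\xi$ and $\xi\cdot b=\rho(b)\xi$.
 \item For all $\eta,\gamma\in\heis$, the operator $S_{\eta,\gamma}$ is the unique bounded extension of $\Theta_{\eta,\gamma}$ to $L^2(G)$.
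 \item Elements $\eta_1,\dots,\eta_k\in\heis$ generate $\heis$ algebraically as a left $C^*(\Delta,c)$-module exactly when they generate a multi-window Gabor frame over $\Delta$.
\end{enumerate}
\end{thmx}

The proof in \cite{AuEn20} goes through localization. The faithful trace of $C^*(\Delta^\circ,\overline c)$ is induced to a possibly unbounded trace on $C^*(\Delta,c)$ by a theorem of Combes and Zettl \cite{CoZe83}. The resulting Hilbert space is identified with $L^2(G)$, and adjointable operators are extended to it. The Bessel property, the norm formula, the actions and part (ii) are then carried from $S_0(G)$ to $\heis$ by successive approximation arguments. Part (iii) uses in addition the theory of module frames and the closed range theorem for adjointable operators. Localization is also the basis of the later treatments in \cite{AuJaLu20,LaMc24,ByLaLu26}. For an analogue of (iii) for projective representations of discrete groups, see \cite{BeEnVe22}.

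In this paper we derive all three parts from the single identity
\begin{equation}\label{eq:key}
 S_{\eta,\gamma}=\rho(\rhs{\eta}{\gamma}).
\end{equation}
For $\eta,\gamma\in S_0(G)$, this restates the associativity axiom of the bimodule. Since $\rho$ is isometric, it says that the module norm is the norm of $\bes$. We may therefore form the completion inside $\bes$ from the start, and then the embedding into $L^2(G)$, the Bessel property and the norm formula need no further argument. Both sides of \eqref{eq:key} are continuous in this norm, so the identity holds on all of $\heis$. Part (ii) follows at once, and part (iii) comes down to a Neumann series.

The individual ingredients are known. On $S_0(G)$, identity \eqref{eq:key} is the Janssen representation \cite{Ri88,Ja95}, and the equality of the two norms there is due to Jakobsen and Luef \cite[Lemma 3.6]{JaLu20}. Faithfulness of $\rho$ goes back to Rieffel \cite[Proposition 2.2]{Ri88}. The general idea of realizing a Hilbert $C^*$-module as a complete space of vectors with bounded analysis operators is developed, for reduced crossed products, by Meyer \cite{Me01}, following Connes and Rieffel. For lattices in $\R^{2d}$, Lamando and McNulty \cite{LaMc24} record \eqref{eq:key} on the whole module as a consequence of \cite{AuEn20}. Our contribution is to reverse this order and obtain Theorem~\ref{thm:main} from \eqref{eq:key}. We take as given only textbook facts and the construction of the bimodule, which is needed to state the theorem. Everything else that we use is proved below.

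Section~\ref{sec:prelim} fixes notation and recalls that construction. Section~\ref{sec:results} contains the proof of Theorem~\ref{thm:main}, followed by a short derivation of the fundamental identity of Gabor analysis on $\heis$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Time-frequency shifts on locally compact abelian groups}

From now on $G$ and $\Delta$ are as in Theorem~\ref{thm:main}. We choose Haar measures on both, and give $\widehat G$ the Plancherel measure. The map $\pi$ is strongly continuous. For $z=(x,\omega)$ and $w=(y,\tau)$ it satisfies
\begin{equation}\label{eq:commutation}
 \pi(z)\pi(w)=c(z,w)\pi(z+w)=\sigma(z,w)\pi(w)\pi(z),
\end{equation}
where $c(z,w)=\overline{\tau(x)}$ and $\sigma(z,w)=\omega(y)\overline{\tau(x)}$. Plancherel's theorem gives \emph{Moyal's identity} (see \cite{Gr98}):
\[
 \int_{\tfp}|\hs{\xi}{\pi(z)\eta}|^2\dif z=\|\xi\|_2^2\,\|\eta\|_2^2\qquad\text{for }\xi,\eta\in L^2(G).
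\]

Let $Q$ be the compact group $(\tfp)/\Delta$, and write $\dot u=u+\Delta$. We normalize the Haar measure of $Q$ by \emph{Weil's formula}
\[
 \int_{\tfp}F(z)\dif z=\int_Q\int_\Delta F(u+z)\dif z\dif\dot u\qquad\text{for }F\in L^1(\tfp),
\]
and denote its total mass by $s(\Delta)$. The \emph{adjoint subgroup} is
\[
 \Delta^\circ=\{w\in\tfp:\sigma(z,w)=1\text{ for all }z\in\Delta\}.
\]
The map $w\mapsto\sigma(\cdot,w)$ identifies $\Delta^\circ$ with the dual group of $Q$. In particular $\Delta^\circ$ is discrete, and we give it $s(\Delta)^{-1}$ times the counting measure.

\subsection{Bessel windows}

For $\xi,\eta\in L^2(G)$, let $C_\eta\xi$ be the continuous function $z\mapsto\hs{\xi}{\pi(z)\eta}$ on $\Delta$. If $\xi_n\to\xi$ and $\eta_n\to\eta$ in $L^2(G)$, then $C_{\eta_n}\xi_n\to C_\eta\xi$ uniformly, so Fatou's lemma gives
\begin{equation}\label{eq:fatou}
 \|C_\eta\xi\|_{L^2(\Delta)}\le\liminf_{n\to\infty}\|C_{\eta_n}\xi_n\|_{L^2(\Delta)}.
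\end{equation}
By definition, $\eta\in\bes$ means that $C_\eta$ maps $L^2(G)$ into $L^2(\Delta)$. The uniform convergence just noted shows that $C_\eta$ then has closed graph, so it is bounded. For $\eta,\gamma\in\bes$ we thus have
\[
 S_{\eta,\gamma}=C_\gamma^*C_\eta\qquad\text{and}\qquad\|\eta\|_{\bes}=\|C_\eta\|=\|S_\eta\|^{1/2},
\]
where the integral defining $S_{\eta,\gamma}$ is read weakly. For windows in $\bes$, condition \eqref{eq:frame} says that $mI\le\sum_jS_{\eta_j}\le MI$.

\subsection{Twisted group \texorpdfstring{$C^*$}{C*}-algebras and Heisenberg modules}

Let $A=C^*(\Delta,c)$ be the enveloping $C^*$-algebra of $L^1(\Delta)$ with the operations
\[
 (a_1*a_2)(z)=\int_\Delta c(w,z-w)a_1(w)a_2(z-w)\dif w,\qquad a^*(z)=\overline{c(z,-z)a(-z)}.
\]
Define $B=C^*(\Delta^\circ,\overline c)$ in the same way. The point masses $\delta_w$, $w\in\Delta^\circ$, span a dense subspace of $B$, and $B$ has the unit $1=s(\Delta)\delta_0$. The formulas
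\[
 \pi_\Delta(a)=\int_\Delta a(z)\pi(z)\dif z,\qquad
 \rho(b)=\frac1{s(\Delta)}\sum_{w\in\Delta^\circ}b(w)\pi(w)^*
\]
extend from integrable functions to contractions of $A$ and $B$ into $\Adj(L^2(G))$. The map $\pi_\Delta$ is a $*$-homomorphism. The map $\rho$, written $\pi^*_{\Delta^\circ}$ in \cite{AuEn20}, reverses products: it is a unital $*$-homomorphism into the opposite $C^*$-algebra of $\Adj(L^2(G))$.

The \emph{Feichtinger algebra} $S_0(G)$ consists of the $\xi\in L^2(G)$ for which $z\mapsto\hs{\xi}{\pi(z)\xi}$ is integrable on $\tfp$. It is a dense subspace of both $L^1(G)$ and $L^2(G)$, see \cite{Ja18}. Hence $S_0(\Delta)$ is dense in $A$, and $S_0(\Delta^\circ)=\ell^1(\Delta^\circ)$ is dense in $B$. The Heisenberg module is defined by the following result of Rieffel \cite{Ri88}, in the version of \cite[Theorem 3.4]{JaLu20}.

\begin{proposition}\label{prop:definition}
For $\xi,\eta\in S_0(G)$, $a\in S_0(\Delta)$ and $b\in S_0(\Delta^\circ)$, the formulas
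\begin{align*}
 a\cdot\xi&=\pi_\Delta(a)\xi, & \lhs{\xi}{\eta}(z)&=\hs{\xi}{\pi(z)\eta},\\
 \xi\cdot b&=\rho(b)\xi, & \rhs{\xi}{\eta}(w)&=\hs{\pi(w)\eta}{\xi}
\end{align*}
define elements $a\cdot\xi,\ \xi\cdot b\in S_0(G)$, $\lhs{\xi}{\eta}\in S_0(\Delta)$ and $\rhs{\xi}{\eta}\in S_0(\Delta^\circ)$. With these operations, the completion $\E=\heis$ of $S_0(G)$ in the norm
\[
 \|\eta\|_\E=\|\lhs{\eta}{\eta}\|_A^{1/2}=\|\rhs{\eta}{\eta}\|_B^{1/2}
\]
is an imprimitivity $A$-$B$-bimodule.
\end{proposition}

Apart from the continuity of the actions and inner products, we need three of the axioms of an imprimitivity bimodule \cite[Definition 3.1]{RaWi98}. For $\xi,\eta,\gamma\in\E$ and $a\in A$:
\begin{enumerate}[label=(M\arabic*)]
 \item\label{M1} $\lhs{\xi}{\eta}\cdot\gamma=\xi\cdot\rhs{\eta}{\gamma}$;
 \item\label{M2} $\rhs{a\cdot\xi}{\eta}=\rhs{\xi}{a^*\cdot\eta}$;
 \item\label{M3} the values of $\rhs{\cdot}{\cdot}$ span a dense subspace of $B$.
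\end{enumerate}

\section{Results}\label{sec:results}

\subsection{Two averages over the quotient}

The first average is the computation familiar from density theorems for Gabor frames, cf.\ \cite[Theorem 5.1]{JaLe16}.

\begin{lemma}\label{lem:bessel}
Every $\eta\in\bes$ satisfies $\|\eta\|_2\le s(\Delta)^{1/2}\|\eta\|_{\bes}$, and $\bes$ is a Banach space.
\end{lemma}

\begin{proof}
Fix a unit vector $\xi\in L^2(G)$. By \eqref{eq:commutation} we have $|\hs{\xi}{\pi(u+z)\eta}|=|\hs{\pi(u)^*\xi}{\pi(z)\eta}|$, so Moyal's identity and Weil's formula give
\[
 \|\eta\|_2^2=\int_Q\|C_\eta\pi(u)^*\xi\|_{L^2(\Delta)}^2\dif\dot u\le s(\Delta)\|\eta\|_{\bes}^2 .
\]
Thus $\|\cdot\|_{\bes}$ is a norm, and a Cauchy sequence $(\eta_n)_n$ for it has a limit $\eta$ in $L^2(G)$. By \eqref{eq:fatou}, each $\eta-\eta_n$ lies in $\bes$ with norm at most $\liminf_l\|\eta_l-\eta_n\|_{\bes}$, which tends to $0$ as $n\to\infty$.
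\end{proof}

The second is the standard average over the dual action. It recovers the case of \cite[Proposition 2.2]{Ri88} that we need.

\begin{lemma}\label{lem:isometric}
The map $\rho\colon B\to\Adj(L^2(G))$ is isometric.
\end{lemma}

\begin{proof}
For $u\in\tfp$, multiplication by the character $\sigma(u,\cdot)$ is a $*$-automorphism of $\ell^1(\Delta^\circ,\overline c)$. It extends to a $*$-automorphism $\alpha_u$ of $B$ that depends only on $\dot u$. For every $b\in B$, the map $\dot u\mapsto\alpha_u(b)$ is continuous, and
\begin{equation}\label{eq:average}
 \rho(\alpha_u(b))=\pi(u)^*\rho(b)\pi(u),\qquad P(b):=\int_Q\alpha_u(b)\dif\dot u\in\C1 .
\end{equation}
Indeed, as the $\alpha_u$ are isometric, it is enough to check these claims for $b=\delta_w$. Continuity is then clear, the first formula follows from \eqref{eq:commutation}, and the second holds because the character $\sigma(\cdot,w)$ of $Q$ has integral zero for $w\ne0$.

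Suppose that $\rho(b)=0$. By the first formula, $\rho$ annihilates every $\alpha_u(b^*b)$, and hence also $P(b^*b)$. The latter is a multiple of $1$, so $P(b^*b)=0$. For any state $\varphi$ of $B$, the continuous nonnegative function $\dot u\mapsto\varphi(\alpha_u(b^*b))$ therefore has integral zero, so its value $\varphi(b^*b)$ at the identity is zero. It follows that $b=0$. Finally, an injective $*$-homomorphism of $C^*$-algebras is isometric \cite[Theorem 3.1.5]{Mu90}.
\end{proof}

\subsection{The Heisenberg module as a function space}

We now prove parts (i) and (ii) of Theorem~\ref{thm:main}, together with \eqref{eq:key}.

\begin{theorem}\label{thm:embedding}
The identity map of $S_0(G)$ extends to a linear isometry of $\E$ onto the closure of $S_0(G)$ in $\bes$. Under this identification,
\begin{equation}\label{eq:three}
 a\cdot\xi=\pi_\Delta(a)\xi,\qquad \xi\cdot b=\rho(b)\xi,\qquad S_{\eta,\gamma}=\rho(\rhs{\eta}{\gamma})
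\end{equation}
for all $a\in A$, $b\in B$ and $\xi,\eta,\gamma\in\E$. Moreover, $S_{\eta,\gamma}$ is the unique bounded extension of $\Theta_{\eta,\gamma}$ to $L^2(G)$.
\end{theorem}

\begin{proof}
Let $\xi,\eta,\gamma,\psi\in S_0(G)$. Taking the $L^2$-inner product of \ref{M1} with $\psi$ gives
\begin{equation}\label{eq:paired}
 \int_\Delta C_\eta\xi(z)\,\overline{C_\gamma\psi(z)}\dif z=\hs{\rho(\rhs{\eta}{\gamma})\xi}{\psi}.
\end{equation}
With $\gamma=\eta$ and $\psi=\xi$, this yields $\|C_\eta\xi\|_{L^2(\Delta)}\le\|\eta\|_\E\|\xi\|_2$. By \eqref{eq:fatou} and the density of $S_0(G)$, the same bound holds for all $\xi\in L^2(G)$. Hence $S_0(G)\subseteq\bes$, and \eqref{eq:paired} says that $S_{\eta,\gamma}=\rho(\rhs{\eta}{\gamma})$ for $\eta,\gamma\in S_0(G)$. By Lemma~\ref{lem:isometric},
\[
 \|\eta\|_{\bes}^2=\|S_\eta\|=\|\rhs{\eta}{\eta}\|_B=\|\eta\|_\E^2\qquad\text{for }\eta\in S_0(G).
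\]
Since $\bes$ is complete by Lemma~\ref{lem:bessel}, the completion $\E$ of $S_0(G)$ is its closure in $\bes$. By the same lemma, the inclusion $\E\subseteq L^2(G)$ is continuous.

Each side of each identity in \eqref{eq:three} is now a bounded bilinear or sesquilinear map, from $A\times\E$ or $\E\times B$ into $L^2(G)$, or from $\E\times\E$ into $\Adj(L^2(G))$. The identities hold when the arguments lie in the dense subspaces $S_0(\Delta)$, $S_0(\Delta^\circ)$ and $S_0(G)$, so they hold everywhere. Finally, \ref{M1} and \eqref{eq:three} give
\[
 \Theta_{\eta,\gamma}\xi=\xi\cdot\rhs{\eta}{\gamma}=\rho(\rhs{\eta}{\gamma})\xi=S_{\eta,\gamma}\xi\qquad\text{for }\xi,\eta,\gamma\in\E.
\]
The extension is unique because $\E$ contains $S_0(G)$, which is dense in $L^2(G)$.
\end{proof}

\subsection{Generators and Gabor frames}

It remains to prove part (iii). The use of \ref{M3} to produce an invertible sum of inner products is a standard device of Morita theory, see for instance \cite[Section 2]{AuJaLu20}.

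\begin{theorem}\label{thm:generators}
For $\eta_1,\dots,\eta_k\in\E$, the following are equivalent:
\begin{enumerate}
 \item $\E=A\cdot\eta_1+\dots+A\cdot\eta_k$.
 \item The windows $\eta_1,\dots,\eta_k$ generate a multi-window Gabor frame over $\Delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). By \ref{M3}, some finite sum $d=\sum_i\rhs{\xi_i}{\psi_i}$ with $\xi_i,\psi_i\in\E$ satisfies $\|1-d\|<1$, and is thus invertible. Write $\xi_i=\sum_ja_{ij}\cdot\eta_j$ with $a_{ij}\in A$, and put $\gamma_j=\sum_ia_{ij}^*\cdot\psi_i$. Then $d=\sum_j\rhs{\eta_j}{\gamma_j}$ by \ref{M2}, so $\rho(d)=\sum_jC_{\gamma_j}^*C_{\eta_j}$ by \eqref{eq:three}. For $\xi\in L^2(G)$, the Cauchy--Schwarz inequality gives
\[
 \|\xi\|_2^2\le\|d^{-1}\|^2\,\|\rho(d)\xi\|_2^2
 \le\|d^{-1}\|^2\Big(\sum_{j=1}^k\|C_{\gamma_j}\|^2\Big)\sum_{j=1}^k\|C_{\eta_j}\xi\|_{L^2(\Delta)}^2 .
\]
This is the lower bound in \eqref{eq:frame}. The upper bound holds because $\eta_j\in\bes$ for each $j$.

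Assume (ii), with bounds $m$ and $M$, and put $b=\sum_j\rhs{\eta_j}{\eta_j}$. By \eqref{eq:three} we have $\rho(b)=\sum_jS_{\eta_j}$, so $mI\le\rho(b)\le MI$. Lemma~\ref{lem:isometric} gives
\[
 \|1-M^{-1}b\|=\|I-M^{-1}\rho(b)\|\le1-m/M<1 .
\]
Hence $b$ is invertible in $B$, and by \ref{M1} every $\xi\in\E$ can be written as
\[
 \xi=(\xi\cdot b^{-1})\cdot b=\sum_{j=1}^k\lhs{\xi\cdot b^{-1}}{\eta_j}\cdot\eta_j . \qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{The fundamental identity of Gabor analysis}

Besides Theorem~\ref{thm:main}, it is shown in \cite{AuEn20} that the fundamental identity of Gabor analysis holds on $\E$ when $\Delta$ is a lattice. This too follows by continuity, and $\Delta$ need not be discrete.

\begin{proposition}\label{prop:figa}
For all $\xi,\eta,\gamma,\psi\in\E$ we have, with absolute convergence on both sides,
\[
 \int_\Delta\hs{\xi}{\pi(z)\eta}\hs{\pi(z)\gamma}{\psi}\dif z
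 =\frac1{s(\Delta)}\sum_{w\in\Delta^\circ}\hs{\pi(w)\gamma}{\eta}\hs{\xi}{\pi(w)\psi}.
\]
\end{proposition}

\begin{proof}
The map $P$ in \eqref{eq:average} has norm at most $s(\Delta)$, and $P(b)=b(0)1$ for $b\in\ell^1(\Delta^\circ)$. For such $b$ it follows that
\[
 \sum_{w\in\Delta^\circ}|b(w)|^2=s(\Delta)\,(b^*b)(0)\le s(\Delta)^2\|b\|_B^2 .
\]
Taking $b=\rhs{\eta}{\gamma}$, we see that $(\eta,\gamma)\mapsto(\hs{\pi(w)\gamma}{\eta})_{w}$ extends from $S_0(G)\times S_0(G)$ to a bounded sesquilinear map $\E\times\E\to\ell^2(\Delta^\circ)$. The extension is given by the same formula, since $\E$ embeds continuously in $L^2(G)$. The two sides of the asserted identity are therefore inner products, in $L^2(\Delta)$ and $\ell^2(\Delta^\circ)$, that depend continuously on $\xi,\eta,\gamma,\psi\in\E$. They agree on $S_0(G)$ by \eqref{eq:paired}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} does not hold for all closed subgroups. For $G=\R$ and $\Delta=\R\times\{0\}$, Plancherel's theorem gives $\|C_\eta\|=\|\widehat\eta\|_\infty$. Choose Schwartz functions whose Fourier transforms converge uniformly to $(1+|\omega|)^{-1/2}$. They form a Cauchy sequence in $\bes$, and this sequence has no limit there, because $(1+|\omega|)^{-1/2}$ is not square-integrable.
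\end{remark}

\end{document}
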